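\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ve}{\vec e}
\newcommand{\vn}{\vec\nabla}

\title{The Energy of Color Fields on the Light-Shell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the least classical Yang-Mills energy of a thin shell of color radiation, given the color charge of the matter it carries and the vacuum it leaves behind. For fields of any strength, the answer is a local Lagrangian on the sphere. It is a non-linear $\sigma$-model with two group-valued fields, whose metric is built from the distance between them and whose symmetry breaking term is the logarithm of their ratio. This replaces the Lagrangian guessed by Georgi, Kestin and Sajjad and fixes its normalization. We show that weak neutral sources have a unique ground state and that narrow jets have a finite least energy. We also show that without the color charge of the gluons, the light-shell equation has no solution with Coulomb singularities for a sufficiently strong three-jet source.
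\end{abstract}

\newpage

Anyone who has met Dido's problem remembers the answer. The shortest fence that encloses a given area against a straight shore is an arc of a circle. In this note we show that the same problem, posed in color space, determines a Lagrangian for the color fields produced in a very high energy collision.

The setting is the light-shell picture of Georgi, Kestin and Sajjad~\cite{GKS}. When colored particles leave a collision at the speed of light, their classical fields stay on a thin sphere that expands with them. Behind the sphere is a pure gauge, described by an $SU(N)$ matrix $U(\hat r)$, and
\be
\vn\cdot\ve=4\pi\sigma-\kappa,\qquad \ve=U^\dagger\vn U .
\label{gauss}
\ee
Here $\vn$ is the gradient on the unit sphere and $\sigma$ is the color charge of the matter per unit solid angle. The term $\kappa$ depends on the shape of the field within the shell, and was left undetermined. Those authors looked for a Lagrangian for (\ref{gauss}), which they identified with the energy. They proposed a non-linear $\sigma$-model with an unknown coefficient $B$, and offered a guess for the terms that couple it to $\sigma$.

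Our idea is to compute this energy. As the shell passes, the gauge potential in each direction traces out a path from $0$ to $\ve$. The energy measures the length of the path. The term $\kappa$, which is the color charge of the gluons themselves, measures the area that the path sweeps out. So the cheapest shell with given $U$ and $\sigma$ solves a version of Dido's problem. We will prove that as the thickness $\epsilon$ of the shell goes to zero, the least energy is $S/(g^2\epsilon)$, with
\be
S[U,\sigma]=\sup_{U'}\int d\Omega\left[
\Bigl\langle U^\dagger\vn U,\ \frac{L}{1-\exp(-L)}\,U'^\dagger\vn U'\Bigr\rangle
+4\pi\ip{\sigma}{\lambda}\right],
\qquad \lambda=\log(U^\dagger U').
\label{main}
\ee
Our fields are anti-Hermitian ($i$ times those of \cite{GKS}), with $\ip XY=-2\tr XY$ and a sum over vector indices understood. We write $L=[\lambda,\,\cdot\,]$, and $\|\lambda\|$ for the operator norm of $L$, which is the largest difference between eigenvalues of $i\lambda$. The auxiliary field $U'=U\exp\lambda$ ranges over smooth $\lambda$ with $\|\lambda\|<2\pi$.

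Several lines of earlier work bear on this. The light-shell program was continued for scalar QED in \cite{LSET}. Pate, Raclariu and Strominger~\cite{PRS} interpreted $U$ as a color memory and included the gluon charge in the flux that produces it. Taking the total flux as given, they solved (\ref{gauss}) to second order and asked whether exact solutions exist. The planar version is the shock wave of the color glass condensate~\cite{MV,Ball}, for which a coupling of the source to the logarithm of a Wilson line was proposed in \cite{JJV}. More recently, a Goldstone action for the condensate was built from its symmetries~\cite{NV}, and a WZW model on the sphere was matched to loop corrections of the soft gluon current~\cite{MMZ}. In gravity, sharp bounds on the timing of a burst with given energy and memory appear in \cite{XC}. As far as we know, the least energy for given $U$ and $\sigma$ has not been found before.

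We also borrow from geometry. The path problem is a distance problem on a step-two Carnot group, and its cotangent kernel goes back to L\'evy and Gaveau~\cite{Gaveau}. The lower bound that we use for a single path is due in general to Li~\cite{Li}, and it is not always an equality~\cite{LiZhang}. We will see that it is always sharp for the light-shell, because neighboring directions can share the work. This is an instance of relaxation by rapid oscillation~\cite{Dacorogna}.

Electromagnetism shows how the calculation should go. Let $s=(t-r)/\epsilon$, and denote $s$ derivatives by dots. An outgoing pulse has a tangential vector potential $\vec a(s,\hat r)/r$, with $\vec a$ rising from $0$ to $\ve$. Whatever the profile, Maxwell's equations give $\ve=\vn\alpha$ with $\nabla^2\alpha=4\pi\sigma$. The energy is
\be
\mathcal E=\frac1{g^2\epsilon}\int d\Omega\int_0^1ds\,|\dot{\vec a}|^2\ \ge\ \frac1{g^2\epsilon}\int d\Omega\,|\ve\,|^2 ,
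\ee
with equality for the straight path $\vec a=s\ve$. Nothing is gained by bending the path, because photons carry no charge.

In the non-Abelian theory the energy density is $(E^2+B^2)/2g^2$, and with $D=\partial+[A,\,\cdot\,]$ and Cartesian indices $k,l$ the field equations are
\be
D_kF_{tk}=4\pi J^0,\qquad D_kF_{kl}-D_tF_{tl}=4\pi J^l .
\label{YM}
\ee
We work in the gauge $A_t=0$ and watch a sphere of fixed radius $r$. Let $a_j$, $F_{tj}$ and $F_{rj}$, with $j=1,2$, be the angular components of $A$ and $F$, referred to the unit sphere. The combination $\nu_j=F_{tj}+F_{rj}$ is the incoming part of the wave. By a light-shell with data $(U,\sigma)$ we mean a family of smooth solutions of (\ref{YM}), labeled by $\epsilon\to0$, that meets four conditions.
\begin{enumerate}
\item Nothing arrives early: $A=0$ for $t\le r$.
\item A vacuum is left behind. At $t=r+\epsilon$, $\vec a$ tends to $\ve=U^\dagger\vn U$ in $L^2$, and $F_{tr}$ tends to zero as a distribution on the sphere.
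\item The incoming energy is small compared with $1/\epsilon$, that is, $\epsilon\int dt\,d\Omega\,|\vec\nu|^2\to0$.
\item The matter charge $\sigma_\epsilon=r^2\int dt\,J^r$ tends to $\sigma$ as a distribution.
\end{enumerate}
All $t$ integrals run from $r$ to $r+\epsilon$, and $\mathcal E$ is the field energy that crosses the sphere in this time. As in \cite{GKS}, the matter enters only through its current. We make no assumption about the profile or the strength of the field. The precise claim is the following.

\medskip\noindent
\emph{Let $U$ and $\sigma$ be smooth. Every light-shell with data $(U,\sigma)$ satisfies}
\be
\liminf_{\epsilon\to0}\ g^2\epsilon\,\mathcal E\ \ge\ S[U,\sigma].
\label{bound}
\ee
\emph{For every such pair there is a light-shell with $g^2\epsilon\,\mathcal E\to S[U,\sigma]$, whose field strength vanishes outside $0<t-r<\epsilon$ and whose current tends to $\sigma\,\delta(t-r)\,(1,\hat r)/r^2$.}
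\medskip

We begin by identifying $\kappa$. Since $F_{jr}=\partial_ta_j-\nu_j$, the radial component of (\ref{YM}) is
\be
D_j\partial_ta_j-D_j\nu_j-r^2\partial_tF_{tr}=4\pi r^2J^r .
\ee
Integrating across the shell, and writing $\ve_\epsilon$ for $\vec a$ at $t=r+\epsilon$, we get the exact relation
\be
\vn\cdot\ve_\epsilon+\kappa[a]=4\pi\sigma_\epsilon+\int dt\,D_j\nu_j+r^2F_{tr}\Big|_{t=r+\epsilon}.
\label{exact}
\ee
The Poynting vector gives
\be
g^2\epsilon\,\mathcal E=\int d\Omega\,W[a]-\epsilon\int dt\,d\Omega\,\ip{\partial_t\vec a}{\vec\nu} .
\label{poynting}
\ee
The two functionals in these equations are
\be
\kappa[a]=\int_0^1ds\,[a_j,\dot a_j],\qquad W[a]=\int_0^1ds\,|\dot{\vec a}|^2 .
\ee
Neither contains angular derivatives, so we can study them one direction at a time.

Consider then smooth paths from $0$ to a fixed $\ve$. We introduce a multiplier $\lambda$ for the charge, and set
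\be
Q_\lambda[a]=W[a]-\ip\lambda{\kappa[a]}=\int_0^1ds\,\ip{\dot{\vec a}-L\vec a}{\dot{\vec a}} .
\ee
The operator $L$ is antisymmetric, so the stationary paths obey $\ddot{\vec a}=L\dot{\vec a}$. These are Dido's arcs. For $\|\lambda\|<2\pi$ there is exactly one,
\be
\vec a_*(s)=\frac{\exp(sL)-1}{\exp L-1}\,\ve .
\ee
Along it $\dot{\vec a}-L\vec a$ has the constant value $L(\exp L-1)^{-1}\ve$, and so
\be
Q_\lambda[a_*]=\ip{\ve}{M\ve\,},\qquad M(\lambda)=\frac L2\coth\frac L2=\frac L{\exp L-1}+\frac L2 .
\ee
Where $L$ has eigenvalue $i\theta$, $M$ has eigenvalue $(\theta/2)\cot(\theta/2)$. Thus $M\le1$, and $M\ge0$ when $\|\lambda\|\le\pi$.

Any other path is $a_*+w$, where $w$ is a loop that vanishes at both ends, and $Q_\lambda[a_*+w]=Q_\lambda[a_*]+Q_\lambda[w]$. Subtracting the mean of $w$ and using Wirtinger's inequality gives $Q_\lambda[w]\ge(1-\|\lambda\|/2\pi)\,W[w]$. So $a_*$ is the minimum, and every path satisfies
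\be
W[a]\ \ge\ \phi(\ve,\kappa[a],\lambda),\qquad
\phi(\ve,\kappa,\lambda)\equiv\ip{\ve}{M(\lambda)\ve\,}+\ip\lambda\kappa .
\label{path}
\ee
Because $\ip{\ve}{M\ve\,}$ is a minimum of affine functions of $\lambda$, it is concave in $\lambda$, and its gradient is $-\kappa[a_*]$.

The restriction on $\lambda$ cannot be relaxed. The loop
\be
w_1=X(\cos2\pi s-1)+Y\sin2\pi s,\qquad w_2=0
\label{loop}
\ee
has $\kappa[w]=2\pi[X,Y]$. If $X$ and $Y$ are orthonormal and $LX=\|\lambda\|Y$, then $Q_\lambda[w]=2\pi(2\pi-\|\lambda\|)$. So $Q_\lambda$ is unbounded below when $\|\lambda\|>2\pi$.

We now define
\be
\mathcal L(\ve,\kappa)=\sup_{\|\lambda\|<2\pi}\phi(\ve,\kappa,\lambda),
\ee
and
\be
S[U,\sigma]=\sup_{\lambda(\hat r)}\int d\Omega\,\Bigl[\ip{\ve}{M(\lambda)\ve\,}+\ip{\vn\lambda}{\ve\,}+4\pi\ip\sigma\lambda\Bigr].
\label{S}
\ee
After an integration by parts, the integrand is $\phi$ with $\kappa=4\pi\sigma-\vn\cdot\ve$. To see that (\ref{S}) is the same as (\ref{main}), differentiate $U'=U\exp\lambda$:
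\be
\frac L{1-\exp(-L)}\,U'^\dagger\vn U'=\frac L{\exp L-1}\,\ve+\vn\lambda .
\ee
The inner product of the right side with $\ve$ gives the first two terms of (\ref{S}).

The lower bound follows quickly. Let $R^2=\int d\Omega\,W[a]$ and $R_{\rm in}^2=\epsilon\int dt\,d\Omega\,|\vec\nu|^2$. By (\ref{poynting}), $g^2\epsilon\,\mathcal E\ge R^2-RR_{\rm in}$, and $R_{\rm in}\to0$. We may therefore pass to a subsequence on which $R$ is bounded, since otherwise there is nothing to prove. Fix a smooth $\lambda(\hat r)$ with $\|\lambda\|<2\pi$. Because $\vec a$ starts at zero, its $L^2(dt\,d\Omega)$ norm is at most $\sqrt\epsilon\,R$, and so
\be
\left|\int dt\,d\Omega\,\ip\lambda{D_j\nu_j}\right|
=\left|\int dt\,d\Omega\,\ip{\vn\lambda+[\vec a,\lambda]}{\vec\nu}\right|
\le C_\lambda(1+R)\,R_{\rm in}\to0 .
\ee
Integrate (\ref{path}) over the sphere and substitute (\ref{exact}). By conditions 2 and 4, the right side tends to the integral in (\ref{S}). Taking the supremum over $\lambda$ proves (\ref{bound}).

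It takes more work to reach the bound. We first allow mixtures, by which we mean finite sets of paths from $0$ to $\ve$ with positive weights that sum to one. Let $\mathcal W(\kappa)$ be the infimum of the average of $W$ over mixtures whose average charge is $\kappa$. An equal mixture of $s\ve+w$ and $s\ve-w$ has average charge $\kappa[w]$. Since commutators span $su(N)$, the loops (\ref{loop}) then produce every average charge. So $\mathcal W$ is finite everywhere. It is convex by construction, and (\ref{path}) gives $\mathcal W\ge\mathcal L$.

For the opposite inequality, let $\lambda$ be the slope of a supporting plane of $\mathcal W$ at $\kappa$. Every path obeys $W[a]\ge\mathcal W(\kappa)+\ip\lambda{\kappa[a]-\kappa}$, or
\be
Q_\lambda[a]\ge\mathcal W(\kappa)-\ip\lambda\kappa .
\ee
Thus $Q_\lambda$ is bounded below, and $\|\lambda\|\le2\pi$. For $0<z<1$ we have $Q_{z\lambda}=zQ_\lambda+(1-z)W\ge zQ_\lambda$. Minimizing over paths gives $\phi(\ve,\kappa,z\lambda)\ge z\,\mathcal W(\kappa)$. Letting $z\to1$, we conclude that
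\be
\mathcal W(\kappa)=\mathcal L(\ve,\kappa).
\label{mix}
\ee

Now let $\ve$ and $\kappa=4\pi\sigma-\vn\cdot\ve$ vary over the sphere, and fix $\eta>0$. In each direction, (\ref{mix}) supplies a constant $\lambda_0$ and a mixture of paths $s\ve+w$ with average charge $\kappa$ and average $W$ at most $\phi(\ve,\kappa,\lambda_0)+\eta$. Extend the loops $w$ to nearby directions using a local frame. By continuity, both statements hold in a neighborhood with a further error of at most $\eta$. Cover the sphere by finitely many of these neighborhoods, and combine the mixtures and the $\lambda_0$'s with a partition of unity made of squares of smooth functions.

The result is a smooth $\lambda(\hat r)$ and a single mixture of paths $s\ve+w_m$, $m=1,2,\ldots$, with weights $\rho_m^2$, where the finitely many $\rho_m(\hat r)$ are smooth. Since $\phi$ is concave in $\lambda$, the averages $\bar\kappa$ and $\bar W$ of this mixture satisfy
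\be
|\bar\kappa-\kappa|\le\eta,\qquad \bar W\le\phi(\ve,\kappa,\lambda)+2\eta
\label{averages}
\ee
everywhere. In particular $\int d\Omega\,\bar W\le S+8\pi\eta$. Also, $\mathcal L$ is Lipschitz in $\kappa$, so $\mathcal L(\ve,\kappa)\le\mathcal L(\ve,\bar\kappa)+C\eta\le\bar W+C\eta$. With (\ref{averages}), this shows that the supremum in (\ref{S}) may be taken point by point:
\be
S[U,\sigma]=\int d\Omega\ \mathcal L\bigl(\ve,\,4\pi\sigma-\vn\cdot\ve\,\bigr).
\label{local}
\ee
So $S$ is the integral of a local Lagrangian.

A real shell has only one path in each direction. To imitate the mixture, set $\bar w=\sum_m\rho_m^2w_m$ and
\be
\vec a=s\ve+\bar w+\sum_m\sqrt2\cos(mK\hat r_z)\,\rho_m\,(w_m-\bar w).
\label{profile}
\ee
As $K\to\infty$, the functions $\sqrt2\cos(mK\hat r_z)$ tend weakly to zero, and their products tend weakly to $\delta_{mm'}$. Both $W$ and $\kappa$ are quadratic in the path. Therefore $\int d\Omega\,W[a]\to\int d\Omega\,\bar W$, while $\delta\equiv\kappa[a]-\bar\kappa$ stays bounded and tends weakly to zero.

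We need not ask the matter to follow the ripple $\delta$, because a very small change in $U$ absorbs it. Let $\xi$ be the solution with zero mean of
\be
\nabla^2\xi=-\delta+\frac1{4\pi}\int d\Omega\,\delta .
\ee
The map $\delta\mapsto(\xi,\vn\xi)$ is compact from bounded functions to continuous ones, so $\xi$ and $\vn\xi$ tend to zero uniformly. Replacing $U$ by $U\exp\xi$ changes $\ve$ to
\be
\ve_K=\exp(-\xi)\,\ve\,\exp\xi+\frac{1-\exp(-{\rm ad}\,\xi)}{{\rm ad}\,\xi}\,\vn\xi .
\ee
The only second derivative of $\xi$ in the divergence of this is $\nabla^2\xi$, which is bounded. Hence $\ve_K\to\ve$ and $\vn\cdot\ve_K=\vn\cdot\ve-\delta+o(1)$, both uniformly. Putting $s\ve_K$ for $s\ve$ in (\ref{profile}) changes $W$ and $\kappa[a]$ by amounts that vanish uniformly. For large $K$, then, $\vn\cdot\ve_K+\kappa[a]$ is within $2\eta$ of $4\pi\sigma$ everywhere.

Finally, replace $s$ by a smooth function $h(s)$ with $0\le\dot h\le1+\eta$, equal to $0$ for $s\le0$ and to $1$ for $s\ge1$. This leaves $\kappa[a]$ unchanged and increases $W$ by at most a factor $1+\eta$. Take the result as the angular part of the gauge field, with $A_t=A_r=0$. Then $\vec\nu=0$ and $F_{tr}=0$, and the field strength vanishes outside $0<t-r<\epsilon$. The equations (\ref{YM}) hold exactly, with
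\be
4\pi J^0=4\pi J^r=\frac{D_j\dot a_j}{\epsilon r^2},\qquad 4\pi J^{j}=\frac{D_{j'}F_{j'j}}{r^3}.
\ee
This current is covariantly conserved, as a consequence of (\ref{YM}). Its tangential part stays bounded on a layer of width $\epsilon$, and so disappears in the limit. Its radial part gives $4\pi\sigma_\epsilon=\vn\cdot\ve_K+\kappa[a]$.

To make the field smooth at the origin, extend $U\exp\xi$ to a matrix $\tilde U(\vec r/\epsilon)$ that is independent of $r$ for $r\ge\epsilon$ and constant near $r=0$. This is possible because $\pi_2(SU(N))=0$. Between $r=2\epsilon$ and $r=\epsilon$, interpolate linearly from our field to $h(s)\,\tilde U^\dagger d\tilde U$, with a smooth cutoff in $r/\epsilon$, and use the latter for $r\le\epsilon$. This alters the current only in a space-time region of size $\epsilon$, which plays the part of the collision. Now let $\eta\to0$, with $K$ large enough and $\epsilon$ small enough at each stage. All four conditions hold, and $\limsup g^2\epsilon\,\mathcal E\le S$. Together with (\ref{bound}), this completes the proof.

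One consequence is that every pair $(U,\sigma)$ occurs. The thin-shell limit of the field equations imposes no relation between the two, and it is the energy that selects $U$.

Let us look at what kind of theory we have found. The geodesic distance between $U$ and $U'$ is $|\lambda|$. Under $\delta U=U\zeta$, the function $\frac12|\lambda|^2$ changes by $-\ip\lambda\zeta$. Under $\delta U'=U'\zeta'$, $\lambda$ changes by $L(1-\exp(-L))^{-1}\zeta'$. So the first term of (\ref{main}) is a $\sigma$-model on an open subset of $SU(N)\times SU(N)$, with metric
\be
-\frac{\partial^2(\frac12|\lambda|^2)}{\partial U\,\partial U'}\,dU\,dU' .
\label{metric}
\ee
This is the split-signature metric that Kim and McCann introduced in the theory of optimal transport~\cite{KM}. It is invariant under left and right multiplication of both fields by the same constant matrices. The source term breaks the right-handed symmetry and preserves the left-handed one. It must preserve it, because $U\to VU$ with constant $V$ does not change $\ve$. The term $\tr\sigma(U-U^\dagger)$ guessed in \cite{GKS} is not invariant, and so cannot be part of the energy.

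The ordinary $\sigma$-model is the slice $U'=U$. Taking $\lambda=0$ and using $M\le1$, we find
\be
\mathcal L(\ve,\kappa)\ \ge\ \mathcal L(\ve,0)=|\ve\,|^2=2\tr\bigl(\vn U^\dagger\cdot\vn U\bigr),
\ee
so the unknown coefficient of \cite{GKS} is $B=2/\epsilon$. Define the non-negative operator $I(\ve\,)=-[e_j,[e_j,\,\cdot\,]]$. Then $\ip{\ve}{M\ve\,}=|\ve\,|^2-\frac1{12}\ip\lambda{I\lambda}+O(\lambda^4)$, and the two extreme cases of $\mathcal L$ are
\be
\mathcal L(\ve,\kappa)=|\ve\,|^2+3\ip\kappa{I^{-1}\kappa}+O(\kappa^4),\qquad
\mathcal L(0,\kappa)=2\pi\tr|\kappa| .
\label{limits}
\ee
The first assumes that $I$ is invertible. In the second, $\tr|\kappa|$ is the sum of the absolute values of the eigenvalues, and the supremum is approached by putting the eigenvalues of $i\lambda$ at the two ends of an interval of length $2\pi$. It has a simple reading. One gluon has $\int d\Omega\tr|\kappa|=g^2$, and so costs $2\pi/\epsilon$, the lowest frequency that fits in the shell.

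Varying (\ref{S}) with respect to $\lambda$ and $U$ gives
\be
\vn\cdot\ve=4\pi\sigma-\kappa,\qquad
\kappa=-\frac\partial{\partial\lambda}\ip{\ve}{M\ve\,}=\frac16I\lambda+O(\lambda^3),
\label{eom1}
\ee
\be
\vn\cdot\bigl(U\vec P\,U^\dagger\bigr)=0,\qquad \vec P=2M\ve+\vn\lambda .
\label{eom2}
\ee
So (\ref{gauss}) is an equation of motion, as was hoped in \cite{GKS}, and the system is now closed.

There is a simple test for whether a solution is a ground state, that is, an absolute minimum of $S$ over smooth $U$. On the sphere, (\ref{eom2}) implies $P_1=D_2\mu$ and $P_2=-D_1\mu$ for some function $\mu$, where now $D_j=\nabla_j+[e_j,\,\cdot\,]$. Let $\ve+\vec f$ be the field of a competitor $\hat U$. Both fields are flat, so $D_1f_2-D_2f_1=-[f_1,f_2]$, and
\be
\int d\Omega\,\ip{\vec P}{\vec f\,}=-\int d\Omega\,\ip\mu{[f_1,f_2]} .
\ee
By (\ref{eom1}) and concavity, $\lambda$ attains the supremum in (\ref{S}) for $U$. Using the same $\lambda$ for $\hat U$ gives
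\be
S[\hat U,\sigma]\ \ge\ S[U,\sigma]+\int d\Omega\,\Bigl\langle\vec f,\Bigl(M(\lambda)-\frac12\|\mu\|\Bigr)\vec f\,\Bigr\rangle .
\label{test}
\ee
Thus $U$ is a ground state if $M\ge\frac12\|\mu\|$ everywhere. If the inequality is strict, it is the only one, up to a constant factor on the left.

For example, suppose that $\sigma$ is neutral and diagonal, and let $\nabla^2\alpha=4\pi\sigma$ with $\alpha$ diagonal. Then $U=\exp\alpha$ and $\lambda=c-2\alpha$ solve (\ref{eom1}) and (\ref{eom2}) with $\kappa=\mu=0$, for any diagonal constant $c$ that keeps $\|\lambda\|<2\pi$. So the Abelian shell is a ground state of the full non-Abelian problem whenever $c$ can be chosen so that $\|2\alpha-c\|\le\pi$.

For charges that do not commute, let $\sigma=\tau\sigma_0$, where $\sigma_0$ is smooth with zero integral. We claim that the ground state exists and is unique for all sufficiently small $\tau$. Let $\mathfrak h$ be the Lie algebra generated by the values of $\sigma_0$. As a subalgebra of $su(N)$, it is the direct sum of its center and $\mathfrak h'=[\mathfrak h,\mathfrak h]$. Write $U=\exp(\tau\xi)$ and $\lambda=\tau\ell$, where $\xi$ and $\ell$ take values in $\mathfrak h$, the mean of $\xi$ is zero, and the mean of $\ell$ is in $\mathfrak h'$. Then $\kappa=\kappa[a_*]$ lies in $\mathfrak h'$ and is of order $\tau^3$. Divide (\ref{eom2}) and the mean-free part of (\ref{eom1}) by $\tau$. The mean of (\ref{eom1}) is $\int d\Omega\,\kappa=0$, which we divide by $\tau^3$. The resulting equations are smooth in $\tau$, and at $\tau=0$ they are
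\be
\nabla^2\xi=4\pi\sigma_0,\qquad \nabla^2(2\xi+\ell)=0,\qquad \int d\Omega\,I(\vn\xi)\,\ell=0 .
\ee

The first two give $\xi=\alpha$, the potential of $\sigma_0$, and $\ell=c-2\alpha$ with $c\in\mathfrak h'$. The third determines $c$, because $\int d\Omega\,I(\vn\alpha)$ is positive on $\mathfrak h'$. Indeed, a null vector would commute with $\vn\alpha$ everywhere, hence with $\sigma_0$, and so would lie in the center. The linearized system is triangular, and it is invertible for the same reasons. The implicit function theorem in the H\"older space $C^{2,1/2}$ now gives a solution for small $\tau$, and it is smooth by elliptic regularity. Both $\lambda$ and $\mu$ are $O(\tau)$, so (\ref{test}) shows that it is the unique ground state. Its gluon charge is
\be
\kappa=\frac{\tau^3}6\,\bigl[\nabla_j\alpha,[\nabla_j\alpha,\,2\alpha-c]\bigr]+O(\tau^4).
\ee
This is cubic in the source, whereas the guess of \cite{GKS} makes $\kappa$ quadratic.

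Narrow jets behave very differently. Let $\sigma$ consist of charges $q_i$, each spread with a smooth non-negative profile over a small disc, and let the discs shrink to distinct points. If $\kappa=0$, the longitudinal part of $\ve$ is the Coulomb field, whose energy diverges logarithmically. But the least energy stays finite:
\be
4\pi^2\sum_i\tr|q_i|-o(1)\ \le\ \inf_US[U,\sigma]\ \le\ 8\pi^2\sum_i\tr|q_i| .
\label{jets}
\ee
The upper bound is $S[1,\sigma]$, from (\ref{local}) and (\ref{limits}). For the lower bound, choose $\lambda_i$ with $\|\lambda_i\|\le\pi$ and $\ip{\lambda_i}{q_i}=\pi\tr|q_i|$. Put $\lambda=\sum_i\psi_i\lambda_i$, where the $\psi_i$ are logarithmic cutoffs with disjoint supports, equal to $1$ on the discs, and with $\int d\Omega\,|\vn\psi_i|^2\to0$. Then $M\ge0$ and $M\vn\lambda=\vn\lambda$, so the first two terms of (\ref{S}) are at least $-\frac14|\vn\lambda|^2$, which gives (\ref{jets}). It pays for gluons to screen a narrow jet, much as they can screen a static color source~\cite{SW}.

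One might still hope to set $\kappa=0$ and accept the cost in energy. In \cite{GKS} it was argued that the resulting equation does not follow from the $\sigma$-model with an added potential. In fact it need not have a solution. Take a quark, an antiquark and a gluon at three distinct points, with charges
\be
q_1=ix\,(\Pi_1-1/N),\qquad q_2=-ix\,(\Pi_2-1/N),\qquad q_3=-q_1-q_2 ,
\ee
where $x>0$ and $\Pi_1$, $\Pi_2$ are rank-one orthogonal projectors. The non-zero eigenvalues of $q_3$ are $\pm iy$, with $y=x(1-\tr\Pi_1\Pi_2)^{1/2}$. Assume that $0<y<x$. Suppose that $\ve$ is smooth, flat and free of divergence away from the charges, and that at angular distance $\theta_i\to0$ from each it has the Coulomb form
\be
\ve=2q_i\vn\log\theta_i+o(1/\theta_i).
\label{coulomb}
\ee
We will show that this requires
\be
x+y\le1 .
\label{threshold}
\ee

The argument uses the Lax connection of the $\sigma$-model~\cite{ZM}, in the way that monodromy is used to constrain constant mean curvature surfaces with three ends~\cite{SKKR}. Regard $\ve$ as a one-form $e$, and set
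\be
\mathcal A=\tfrac12(1-\cos\beta)\,e+\tfrac12\sin\beta\,{*e}.
\ee
Using $de=-e\wedge e$, ${*e}\wedge{*e}=e\wedge e$ and $e\wedge{*e}=-{*e}\wedge e$, we find that its curvature is $\frac12\sin\beta\,d{*e}$, which vanishes away from the charges. Put $b=\sin\beta$. By (\ref{coulomb}), with a suitable orientation, the holonomy $H_i$ around the $i$th charge is conjugate to $\exp(2\pi bq_i)$. For suitable loops $H_1H_2H_3=1$. With $\omega=\exp(2\pi ibx)$ and some rank-one orthogonal projectors $\Pi_1'$, $\Pi_2'$, we therefore have
\be
N-2+2\cos2\pi by=\tr H_1H_2=N-2+2\cos2\pi bx+|\omega-1|^2\tr\Pi_1'\Pi_2' .
\ee
The last term is non-negative, so $\sin\pi b(x+y)\,\sin\pi b(x-y)\ge0$ for all $0\le b\le1$. If $x+y>1$, this fails for $b$ slightly above $1/(x+y)$, which proves (\ref{threshold}).

The equation with $\kappa=0$ is also the color memory equation of \cite{PRS}, with $\sigma$ standing for the total flux. So for point sources with Coulomb singularities, the existence question raised there has a negative answer. The argument does not settle it for smooth sources.

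Everything so far has been proved within the classical theory. The next remark is only formal. Suppose that, following \cite{GKS}, we treat the energy as a Euclidean action, and regard (\ref{main}) as a quantum $\sigma$-model. Its one-loop running is governed by the Ricci tensor~\cite{Friedan}. Just as for a K\"ahler metric, the Ricci tensor of (\ref{metric}) has the same form as the metric, with $\frac12|\lambda|^2$ replaced by
\be
2\log\det\frac L{1-\exp(-L)}=\frac N6\cdot\frac12|\lambda|^2+O(\lambda^4).
\ee
For the ordinary $\sigma$-model on $SU(N)$, the corresponding coefficient is $N/4$. So at $U'=U$ the coupling runs in the direction of asymptotic freedom, at two thirds of the rate found by Polyakov~\cite{Polyakov}. The higher terms change the shape of the metric, and we do not claim that this is the running of QCD.

The classical energy on the light-shell is thus an exactly known non-linear $\sigma$-model, with one more field than had been expected. We have not found the ground state for general strong sources, or closed the factor of two in (\ref{jets}). Nor have we shown that a particular collision produces the cheapest shell, although every shell obeys (\ref{bound}). Finding how closely real collisions approach this bound will require matching to the hard process, and (\ref{eom1}) and (\ref{eom2}) give a definite classical field about which to do it.

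\end{document}
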